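# Sierpiński carpet boundaries of Coxeter groups via half-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of Świątkowski's characterization of the hyperbolic Coxeter groups with planar nerve whose boundary is the Sierpiński curve. The proof does not use hyperbolicity, so it also confirms his conjecture that the characterization holds for all Coxeter groups with planar nerve.

**Mathematics Subject Classification (2020).** 20F67; 20F55, 20F65.

## Introduction.

Świątkowski [Sw1] showed how to read from a planar nerve whether a hyperbolic Coxeter group has the Sierpiński curve as its boundary. His proof combines several deep theorems on boundaries, splittings and cohomology of groups. Here these theorems are replaced by one elementary estimate for walls. We first recall the terminology.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $m_{st}$ is the order of $st$, and $W_T$ is the subgroup generated by $T\subset S$.

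**Definition.**

1. The *nerve* $L$ is the simplicial complex whose simplices are the sets $T\subset S$ with $W_T$ finite. It is *planar* if it embeds in $S^2$. Writing $m_{st}$ on each edge $[s,t]$ gives the *labelled nerve* $L^\bullet$.
2. A *labelled suspension* is a full subcomplex $\{s,t\}*\sigma$, where the nonadjacent vertices $s,t$ commute with all vertices of the simplex $\sigma$. A *labelled wheel* is a cone over a cycle whose apex commutes with all vertices of the cycle.
3. $L^\bullet$ is *unseparable* if $L$ is connected and cannot be disconnected by removing a simplex, two nonadjacent vertices, or a labelled suspension.

**Theorem 1** ([Sw1], Theorem 2). *Suppose that $W$ is word hyperbolic, and that $L$ is planar and is neither a simplex nor a triangulation of $S^1$ or $S^2$. Then the Gromov boundary $\partial W$ is a Sierpiński curve exactly when $L^\bullet$ is unseparable and is not a labelled wheel.*

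Let $\partial(W,S)$ be the visual boundary of the Davis complex of $(W,S)$. For hyperbolic $W$ it is homeomorphic to $\partial W$. So Theorem 1 is contained in the following statement, which is Conjecture 1.0 of [Sw1].

**Theorem 2.** *Suppose that $L$ is planar and is neither a simplex nor a triangulation of $S^1$ or $S^2$. Then $\partial(W,S)$ is a Sierpiński curve exactly when $L^\bullet$ is unseparable and is not a labelled wheel.*

Apart from textbook facts about Coxeter groups, CAT(0) spaces and the plane, we use two results.

**Sphere theorem** (Davis and Januszkiewicz [DJ], Theorem 3b.2). *If the nerve of a Coxeter system triangulates $S^n$, where $n=1$ or $2$, then its Davis complex is a manifold whose visual boundary is homeomorphic to $S^n$.*

**Whyburn's theorem** [Wh]. *Consider a family of pairwise disjoint closed topological disks in $S^2$ with dense union. Suppose it is null, i.e. for each $\varepsilon>0$ only finitely many of the disks have diameter greater than $\varepsilon$. Then the complement of their interiors is homeomorphic to the Sierpiński curve.*

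**Remarks.**

1. The proof in [Sw1] also rests on [DJ] and [Wh]. In addition it uses the following, none of which is needed here:
   - local connectedness of boundaries of one-ended hyperbolic groups ([BeM], completed by [Swa]);
   - Bowditch's theorem on local cut points [B];
   - the visual decomposition theorem of Mihalik and Tschantz [MT];
   - Bestvina's dimension formula [Be];
   - Davis's theorems on ends, cohomological dimension and Poincaré duality for Coxeter groups [Da].

   The later proof in [DKS] follows the same route as [Sw1].

2. The closest earlier work is [Sw2], where Theorem 2 is proved for right-angled groups. Our outline comes from there: cone off the holes of the nerve, and obtain $\partial(W,S)$ from a sphere by removing disks determined by half-spaces. The same outline was used for negatively curved manifolds with geodesic boundary in [La], and the coning appears for other labels in [HHS] and [DKS]. Groups with isolated flats are treated in [Ha] by an analysis of local cut points. We know of no earlier proof of Theorem 2 in general.

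3. The main point is to show that the disks are disjoint and form a null family. In [Sw2] this is done with the geometry of locally 3-convex subcomplexes of cubical complexes. Our contribution is Lemma 1.3, which gives both properties at once, for arbitrary labels. Its first step is in the spirit of the finiteness theorem for small roots of Brink and Howlett [BrH], but is much easier.

Section 1 concerns arbitrary nerves. It contains the necessity of unseparability and the key Lemma 1.3. Section 2 treats planar nerves and proves Theorem 2. The appendix verifies three folklore facts about walls.

## 1. Half-spaces for arbitrary Coxeter groups.

We recall the standard properties of the Davis complex $\Sigma$ of $(W,S)$ (see [Da], Chapters 4, 5, 7 and 12). It is a proper CAT(0) space on which $W$ acts properly and cocompactly by isometries. Its 1-skeleton is the Cayley graph, and its cells are Euclidean polytopes whose vertex sets are the cosets $gW_T$ with $W_T$ finite. It is also tiled by compact *chambers* $gK$, one around each vertex $g\in W$.

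A *wall* is the fixed set of a reflection, i.e. of a conjugate of a generator. Walls are convex and form a locally finite family. The complement of a wall $M$ has two components, called *half-spaces*, which the reflection interchanges. For each of them, $\overline H=H\cup M$ is a convex union of chambers. We say that $M$ *separates* two points if they lie in different components of $\Sigma\setminus M$.

For $s\in S$, let $M_s$ be the wall of $s$, and let $H_s$ be its half-space containing the vertex $s$. The edge $[g,gs]$ meets just one wall, $gM_s$, which bisects it. A wall that meets a cell bisects an edge of that cell. A shortest edge path crosses no wall twice.

The symbol $\partial$ always denotes the boundary at infinity. If $Z\subset\Sigma$ is closed and convex, then $\partial Z$ is closed in $\partial\Sigma$, and a geodesic ray starting in $Z$ ends in $\partial Z$ if and only if it stays in $Z$. The *shadow* of a half-space $H$ is the open set
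$$U(H)=\partial\Sigma\setminus\partial(\Sigma\setminus H).$$
A ray starting outside $H$ ends in $U(H)$ if and only if it enters $H$. By convexity of $\Sigma\setminus H$, it then never leaves $H$. Let $H,H^*$ be the two half-spaces of a wall $M$. Looking at the rays from a point of $M$, we get
$$\partial\Sigma=U(H)\sqcup\partial M\sqcup U(H^*),\qquad \partial\overline H=U(H)\cup\partial M. \tag{1}$$
The reflection in $M$ fixes $\partial M$ pointwise and interchanges the two shadows.

For $J\subset S$ put $Z_J=W_JK$. The *$J$-walls* are the walls $pM_s$ with $p\in W_J$ and $s\in J$. The *outer half-spaces* of $Z_J$ are the half-spaces $pH_x$ with $p\in W_J$ and $x\in S\setminus J$. The following facts are proved in the appendix.

**1.1 Lemma.**

(a) *Two points separated by at most $n$ walls are at distance at most $(n+1)\operatorname{diam}K$.*

(b) *Only $J$-walls separate points of $Z_J$, and $\Sigma\setminus Z_J$ is the union of the outer half-spaces. Hence $Z_J$ is closed and convex, and $\partial\Sigma\setminus\partial Z_J$ is the union of the shadows of the outer half-spaces.*

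(c) *Two outer half-spaces of $Z_J$ with disjoint walls have disjoint closures and disjoint shadows.*

We begin with the necessity of unseparability.

**1.2 Lemma.** *If $L^\bullet$ is not unseparable, then some set of at most two points has disconnected complement in $\partial\Sigma$.*

**Proof:** We can write $S=J\sqcup A\sqcup B$, where $A$ and $B$ are nonempty and not joined by any edge, and $J$ is empty or spans a simplex, a nonadjacent pair or a labelled suspension. The group $W_J$ is finite or virtually $\mathbb Z$, and it acts cocompactly on $Z_J$. So $\partial Z_J$ has at most two points.

We have $W=W_{J\cup A}*_{W_J}W_{J\cup B}$. Let $a\in A$, $b\in B$ and $p,q\in W_J$. The reflections $pap^{-1}$ and $qbq^{-1}$ lie in different factors and outside $W_J$. Their product therefore has infinite order, so their walls are disjoint. By Lemma 1.1, $\partial\Sigma\setminus\partial Z_J$ is the disjoint union of the two open sets $\bigcup_{p,a}U(pH_a)$ and $\bigcup_{q,b}U(qH_b)$.

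Both sets are nonempty. Indeed, $ab$ has infinite order, so it has an axis ([BH], II.6.8 and II.6.10). Since $a$ conjugates $ab$ to its inverse, it interchanges the two ends of the axis. By (1), one of these ends lies in $U(H_a)$. The same holds for $b$. ∎

The next lemma is the core of the paper. It concerns subsets $J\subset S$ with the following property:

$(*)$ *for each $x\in S\setminus J$, the elements of $J$ that commute with $x$ generate a finite group.*

**1.3 Lemma.** *Suppose that $J$ satisfies $(*)$, and let $P:\Sigma\to Z_J$ be the nearest point projection. There is a constant $c$ such that every geodesic segment or ray from a point $y\in\Sigma$ to a point of $Z_J\cup\partial Z_J$ contains a point of $Z_J$ within distance $c$ of $P(y)$.*

**Proof:** *Step 1. For $x\in S\setminus J$, only finitely many $J$-walls meet $H_x$.*

We use the geometric representation of $W$, on the space with basis $(\alpha_s)_{s\in S}$ and form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$. It is faithful with discrete image, and the form is positive definite on the span of $\{\alpha_s:s\in T\}$ whenever $W_T$ is finite. The reflection $\rho$ in a $J$-wall acts as $v\mapsto v-2\langle\alpha,v\rangle\alpha$, where
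$$\alpha=\sum_{s\in J}\lambda_s\alpha_s,\qquad \lambda_s\ge0,\qquad\langle\alpha,\alpha\rangle=1$$
(see [Hu], Sections 5.4, 5.7, 6.2 and 6.4).

Suppose that the wall of $\rho$ meets $H_x$. It also meets $Z_J$, which lies outside $H_x$, so it meets $M_x$. Thus $\rho x$ fixes a point and has finite order. Its trace on the plane spanned by $\alpha$ and $\alpha_x$ is $4\langle\alpha,\alpha_x\rangle^2-2$, and this must be at most $2$. Hence
$$\sum_{s\in J}\lambda_s\cos(\pi/m_{sx})=|\langle\alpha,\alpha_x\rangle|\le1 .$$
Let $T=\{s\in J:m_{sx}=2\}$. The inequality gives $\lambda_s\le2$ for all $s\in J\setminus T$. So $\alpha=u+v$, where $u=\sum_{s\in T}\lambda_s\alpha_s$ and $v$ lies in a fixed bounded set. By $(*)$, the form is positive definite on the span of $\{\alpha_s:s\in T\}$. The equation
$$\langle u,u\rangle+2\langle u,v\rangle+\langle v,v\rangle=1$$
therefore bounds $u$ as well. So $\rho$ lies in a fixed compact set of linear reflections, and discreteness leaves finitely many possibilities.

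*Step 2. There is $c$ such that $\operatorname{diam}P(H)\le c$ for every outer half-space $H$.*

Since $P$ commutes with $W_J$, it suffices to show that each $P(H_x)$ is bounded. Let $z,z'\in H_x$, and let $M$ be a wall separating $P(z)$ from $P(z')$. It is a $J$-wall by Lemma 1.1(b), so its reflection commutes with $P$, and $P(M)\subset M$. As $P$ is constant on the segment $[z,P(z)]$, this segment misses $M$. So does $[z',P(z')]$. Hence $M$ separates $z$ from $z'$, and therefore meets $H_x$. Step 1 and Lemma 1.1(a) now bound the distance from $P(z)$ to $P(z')$.

*Step 3. Conclusion.*

Let $\gamma$ be a geodesic as in the statement. Any point $z\in\gamma\setminus Z_J$ lies in an outer half-space $H$. Then $y\in H$ too, since otherwise all of $\gamma$ would lie in the closed convex set $\Sigma\setminus H\supset Z_J$. Thus $P(\gamma\setminus Z_J)$ lies within distance $c$ of $P(y)$.

A ray ending in $\partial Z_J$ stays at bounded distance from $Z_J$, so its projection is unbounded. Hence $\gamma$ meets $Z_J$ even when it is a ray. By continuity of $P$, the first point of $\gamma$ in $Z_J$ is as required. ∎

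## 2. Planar nerves and the proof of Theorem 2.

In Lemmas 2.1–2.3 we assume that $L\subset S^2$, and that $L^\bullet$ is unseparable and is not a simplex, a labelled wheel, or a triangulation of $S^1$ or $S^2$.

The 1-skeleton of $L$ is connected, has at least three vertices and has no cut vertex. So each of its faces in $S^2$ is a disk bounded by a cycle ([Di], Section 4.2). Call a face a *hole* if it is not a 2-simplex of $L$. There is at least one hole, since $L\ne S^2$.

Put a new vertex $r$ in each hole, and fill the hole with the cone from $r$ over its boundary cycle $C_r$. This gives a triangulation $\widehat L$ of $S^2$ with vertex set $\widehat S=S\sqcup R$. Label the new edges with $2$. Let $(\widehat W,\widehat S)$ be the Coxeter system defined by the labels, with $m_{st}=\infty$ for nonadjacent vertices. For $r\in R$, let $J_r$ consist of $r$ and the vertices of $C_r$.

**2.1 Lemma.** *Each $C_r$ is a full subcomplex of $L$, the nerve of $(\widehat W,\widehat S)$ is $\widehat L$, and each $J_r$ satisfies $(*)$ in $(\widehat W,\widehat S)$.*

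**Proof:** Let $s,t$ be nonconsecutive vertices of $C_r$. We claim that they are not adjacent, and that no $x\in\widehat S\setminus J_r$ commutes with both.

Otherwise the edge $[s,t]$, or the path $s,x,t$, forms a Jordan curve together with the path $t,r,s$. This curve cuts the disk $r*C_r$ into two halves lying on its opposite sides. It thus separates the two arcs of $C_r\setminus\{s,t\}$, and so its intersection with $L$ disconnects $L$. In the first case this intersection is an edge, which is impossible. So $s,t$ are nonadjacent. In the second case the intersection is then a nonadjacent pair (if $x\in R$) or the labelled suspension $\{s,t\}*x$ (if $x\in S$). These are impossible too, and the claim follows.

Consequently $C_r$ is full, unless it bounds a 2-simplex of $L$. But such a simplex would be the whole complement of the hole, hence all of $L$, which is excluded. Next, a subset of $\widehat S$ containing $r$ generates a finite group exactly when its other elements lie in $C_r$ and generate a finite group. By fullness, these subsets are the simplices of $\widehat L$ containing $r$. So $\widehat L$ is the nerve.

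Finally, let $x\in\widehat S\setminus J_r$. It does not commute with $r$, and by the claim the vertices of $C_r$ commuting with it are pairwise consecutive. Thus $(*)$ can fail only if $C_r$ is a 3-cycle all of whose vertices commute with $x$. In that case $\widehat L$ contains the 2-sphere $\{r,x\}*C_r$, and so equals it. Then $L^\bullet$ is the cycle $C_r$ or the labelled wheel $x*C_r$, contrary to our assumptions. ∎

From now on, the notation of Section 1 refers to the Davis complex $\widehat\Sigma$ of $(\widehat W,\widehat S)$. By the sphere theorem, $\partial\widehat\Sigma\cong S^2$.

The homomorphism $\widehat W\to W$ that kills $R$ induces a retraction of $\widehat\Sigma$ onto the Davis complex $\Sigma$ of $(W,S)$. On each cell it is an isometry or a projection $Q\times[0,1]\to Q$, so it does not increase distances. Hence $\Sigma$ is isometrically embedded in $\widehat\Sigma$. It is at finite Hausdorff distance from $Z_S$, so $\partial(W,S)=\partial Z_S$.

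Let $\mathcal H=\{wH_r:w\in W,\ r\in R\}$ be the set of outer half-spaces of $Z_S$. Lemma 1.1(b) gives
$$\partial(W,S)=\partial\widehat\Sigma\setminus\bigcup_{H\in\mathcal H}U(H). \tag{2}$$
It remains to check the hypotheses of Whyburn's theorem.

**2.2 Lemma.** *For $r\in R$, the wall $M_r$ lies in $Z_{J_r}$ and meets only $J_r$-walls. For $H\in\mathcal H$, the set $\partial\overline H$ is a closed disk with interior $U(H)$.*

**Proof:** The subgroup generated by $J_r$ is $W_C\times\langle r\rangle$, where $W_C$ has nerve $C=C_r$. Its Davis complex is a subcomplex $\Sigma_C\times[0,1]$ of $\widehat\Sigma$, contained in $Z_{J_r}$, on which $r$ acts by flipping the interval. All neighbours of $r$ lie in $C$, so this subcomplex includes every cell that has an edge $[p,pr]$ with $p\in W_C$. Hence $\Sigma_C\times(0,1)$ is open in $\widehat\Sigma$. It follows that $\Sigma_C\times\{1/2\}$ is open and closed in the connected set $M_r$, and so equals $M_r$. This proves the first assertion, since the edges of $\Sigma_C\times[0,1]$ meet only $J_r$-walls.

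It also shows that the convex set $M_r$ is isometric to $\Sigma_C$. By the sphere theorem, $\partial M_r$ is a circle. By (1), its complement in $\partial\widehat\Sigma$ is the disjoint union of two open shadows, which $r$ interchanges. These are therefore its two Jordan domains, and their closures are disks by the Schoenflies theorem. Translating by $W$ gives the second assertion. ∎

**2.3 Lemma.** *The disks $\partial\overline H$, $H\in\mathcal H$, are pairwise disjoint, form a null family, and have dense union.*

**Proof:** By Lemma 2.1, we can apply Lemma 1.3 to all the sets $J_r$, with a common constant $c$.

*Disjointness.* Let $H,H'\in\mathcal H$ be distinct. Their walls $M,M'$ are distinct, since neither half-space contains the vertex $1$. After translating by $W$, we may assume that $H=H_r$. The reflection $\rho$ in $M'$ differs from $r$ and does not belong to $W$, so $M'$ is not a $J_r$-wall. Thus $M\cap M'=\emptyset$ by Lemma 2.2, and Lemma 1.1 gives
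$$\overline H\cap\overline{H'}=\emptyset,\qquad H'\cap Z_{J_r}=\emptyset .$$

Suppose that $\xi\in\partial\overline H\cap\partial\overline{H'}$. By the first equality, $\xi$ lies in neither shadow, so $\xi\in\partial M\cap\partial M'$. Take a ray in $M$ ending at $\xi$ and reflect it by $\rho$. The new ray lies in $H'$, so it misses $Z_{J_r}$. But it still ends at $\rho\xi=\xi\in\partial Z_{J_r}$. This contradicts Lemma 1.3.

*Nullity.* Write each $H\in\mathcal H$ as $wH_r$. Let $z_H$ be the point of $wZ_{J_r}$ nearest to $1$, and put $d_H=d(1,z_H)$. Every chamber of $wZ_{J_r}$ meets the wall $wM_r$, and walls are locally finite. So, for each $n$, only finitely many $H$ have $d_H\le n$.

A ray from $1$ to $U(H)$ meets $wM_r\subset wZ_{J_r}$. By Lemma 1.3 it passes within distance $c$ of $z_H$, so at time $d_H$ it is within $2c$ of $z_H$. By convexity of the metric, two such rays are at most $4ct/d_H$ apart at any time $t\le d_H$. Now $\partial\widehat\Sigma$ is the compact space of rays from $1$, with the topology of uniform convergence on bounded intervals. Hence the sets $U(H)$ form a null family, and so do their closures.

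*Density.* By (2), it suffices to approximate each $\xi\in\partial(W,S)$ by points of the disks. Choose vertices $w_n\in W$ converging to $\xi$, and fix $r\in R$. The vertices $w_nr\in w_nH_r$ also converge to $\xi$. Since $\widehat\Sigma$ is a complete CAT(0) manifold, each segment $[1,w_nr]$ extends to a ray ([BH], II.5.12). The endpoints of these rays lie in $U(w_nH_r)$ and converge to $\xi$. ∎

**Proof of Theorem 2:** If $L^\bullet$ is unseparable and is not a labelled wheel, then $\partial(W,S)$ is a Sierpiński curve by (2), Lemmas 2.2 and 2.3, and Whyburn's theorem.

If $L^\bullet$ is a labelled wheel over a cycle $C$, then $\Sigma=\Sigma_C\times[0,1]$, and $\partial(W,S)$ is a circle by the sphere theorem. If $L^\bullet$ is not unseparable, then Lemma 1.2 applies. In both cases some set of at most two points has disconnected complement in $\partial(W,S)$. The Sierpiński curve has no such set. This proves Theorem 2, and with it Theorem 1. ∎

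## Appendix.

For completeness we include the standard arguments behind Lemma 1.1. The notation is that of Section 1.

**Proof of Lemma 1.1:** (a) Given points $y,y'$, choose chambers $gK\ni y$ and $g'K\ni y'$ with $g,g'$ as close as possible in the Cayley graph. Join $g$ to $g'$ by a shortest edge path. A wall crossed by this path contains neither $y$ nor $y'$, since otherwise reflecting the corresponding chamber in it would give a closer pair. So each of these walls separates $y$ from $y'$. The path thus has at most $n$ edges, and the chambers around its vertices form a chain from $y$ to $y'$.

(b) Edge paths within $W_J$ cross only $J$-walls. Any other wall has all of $W_J$ in one half-space, and hence all of $Z_J$ in the closure of that half-space. This applies to the wall of an outer half-space $pH_x$, because $pxp^{-1}\notin W_J$. As $p\notin pH_x$, we get $Z_J\cap pH_x=\emptyset$.

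Conversely, let $y'\notin Z_J$, and take the path from (a) with $y=g=1$. Since $g'\notin W_J$, the path leaves $W_J$ along an edge $[p,px]$ with $p\in W_J$ and $x\notin J$. The wall $pM_x$ separates $y'$ from $1$, so $y'\in pH_x$. Thus $Z_J$ is an intersection of closed convex sets, and a ray from $1$ leaves it exactly when it enters an outer half-space.

(c) Let $H,H'$ be outer half-spaces with disjoint walls $M,M'$. The wall $M'$ bisects an edge issuing from $W_J$, so it meets $Z_J\subset\Sigma\setminus H$. Being connected and disjoint from $M$, it misses $\overline H$. In the same way $M$ misses $\overline{H'}$. The connected set $\overline{H'}$ therefore lies in one half-space of $M$. This half-space contains $M'$, so it is not $H$. Hence $\overline H\cap\overline{H'}=\emptyset$. Finally, a ray from $1$ ending in both shadows would eventually lie in $H\cap H'$, so the shadows are disjoint. ∎
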